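\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CG}{\mathcal{G}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\NP}{\mathcal{NP}}

\begin{document}

\title{Minimum-Length Scheduling with Increasing Rate Functions:\\
A Short Proof of Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Links that interfere with one another on a shared channel are to deliver given
amounts of data as quickly as possible. Angelakis, Ephremides, He, and Yuan
showed that this scheduling problem is $\NP$-hard whenever the rate is a
continuous and strictly increasing function $F$ of the
signal-to-interference-plus-noise ratio (SINR). We give a short proof of their
theorem that (i) starts directly from graph 3-colorability and needs no result
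on fractional coloring, (ii) uses unit powers, unit noise, and gains in
$\{0,1\}$, and (iii) never inverts $F$ or modifies an optimal schedule. The idea
is to limit how long a link can transmit by letting it disturb an auxiliary
link. The same proof covers every nondecreasing rate function that is not
constant.
\end{abstract}

\section{Introduction}

When several wireless links transmit together, each of them slows the others
down. Minimum-length scheduling asks how the channel should be shared over time
so that all stored traffic is delivered as early as possible. This paper concerns
the principal complexity result for the problem, due to Angelakis, Ephremides,
He, and Yuan \cite[Theorem~3]{AEHY}: it is $\NP$-hard for every continuous and
strictly increasing rate function of the SINR.

Earlier studies mostly dealt with transmissions that either succeed or fail. In
\cite{HaSa} the problem was solved in polynomial time when links conflict only by
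sharing a node. Hardness was shown for packet radio networks in \cite{Ar}, and
for a geometric SINR model in \cite{GOW}. In \cite{BLX} scheduling under the
protocol model was related to fractional coloring, and in \cite{GHW} a graph was
encoded in the channel gains to transfer the hardness of coloring to slotted
scheduling with an SINR threshold.

With continuous rates, interfering links still make progress, so a reduction must
find another way of keeping them apart. The proof in \cite{AEHY} has three
stages. First, the powers, gains, and noise of $N$ links are tuned by means of
$F^{-1}(1)$ and $F^{-1}(1/N)$. Second, an exchange argument splits the groups of
an optimal schedule, one connected component at a time, until only independent
sets of a graph remain. Third, the hardness of weighted fractional coloring is
invoked. That fact is usually derived from the ellipsoid method \cite{GLS} or
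from probabilistically checkable proofs \cite{LuYa}. The later paper \cite{HAEY}
refers to the same reduction, and we know of no other proof of the theorem.

Our contribution is a single direct reduction in place of the three stages. Its
combinatorial part is classical. The product of a graph with a complete graph
turns colorings into independent sets \cite{Ch}, and cyclic shifts of one
coloring cover this product \cite{Sa}. The product was used in \cite{GvLa} to
obtain hardness results that include the fractional chromatic number, which gives
an elementary route to the third stage but leaves the first two in place. The
ingredient added here is a \emph{timer link}, which makes both of them
unnecessary. It also removes the tacit assumption in \cite{AEHY} that $F$ attains
the values $1$ and $1/N$. The only result we take from the literature is that
deciding whether a graph has a proper vertex coloring with three colors is
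$\NP$-complete \cite{GJS}.

\section{System Model}

We use the model of \cite{AEHY}. There are $N$ links, and link $i$ has a real
demand $d_i>0$. A \emph{group} $c$ is a nonempty set of links. While $c$ is
active, link $i$ is served at rate $r_{ic}\ge 0$, where $r_{ic}=0$ for
$i\notin c$. A \emph{schedule} gives each group a duration $T_c\ge0$ such that
\begin{equation}
\label{eq:demand}
\sum_c r_{ic}T_c\ \ge\ d_i,\qquad i=1,\dots,N.
\end{equation}
The objective is to minimize its \emph{length} $\sum_c T_c$. We say that a group
is \emph{used} if $T_c>0$. Requiring equality in \eqref{eq:demand} makes no
difference, because a link can be switched off when its queue is empty, and under
the rates defined next this slows no other link.

\section{The Rate Function $F$}

Let $P_i$ be the power of link $i$, let $\sigma^2$ be the noise variance, and let
$G_{ji}\ge0$ be the gain from the transmitter of link $j$ to the receiver of link
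$i$. For $i\in c$, the rate is a function of the SINR:
\begin{equation}
\label{eq:rate}
r_{ic}=F\!\left(\frac{P_iG_{ii}}
{\sigma^2+\sum_{j\in c,\,j\ne i}P_jG_{ji}}\right).
\end{equation}
The function $F:(0,\infty)\to[0,\infty)$ is fixed, and an instance consists of
the demands, powers, gains, and noise variance. As in \cite{AEHY}, the gains need
not come from a geometric placement, and the values of $F$ are supplied by an
efficient oracle.

\section{Complexity Considerations}
\label{sec:complexity}

Suppose that a link is allowed to transmit for only as long as it would need in
the absence of interference. Then it can tolerate no loss of rate, however small.
Such a time limit can be imposed by a second link that suffers whenever the first
one transmits. This observation leads to the hardness theorem.

\begin{theorem}
\label{theo:hard}
For every continuous and strictly increasing $F$, the minimum-length scheduling
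problem is $\NP$-hard. In fact, it is $\NP$-hard to decide whether a schedule of
length at most $3$ exists.
\end{theorem}

\begin{proof}
Put $a=F(1)$ and $b=F(1/2)$, so that $a>b\ge0$. Let $\CG=(\CV,\CE)$ be a graph
with at least one vertex. For each $v\in\CV$ and each color $k\in\mathbb Z_3$,
create a \emph{color link} $(v,k)$ with demand $a$. Two distinct color links
\emph{conflict} if they have the same vertex, or if they have the same color and
adjacent vertices. For each color link $i$, create a \emph{timer link} $i'$ with
demand $2a+b$.

Set all powers, all direct gains, and the noise variance to $1$. Set $G_{ij}=1$
whenever $i$ and $j$ conflict, and $G_{ii'}=1$ for each color link $i$. All
remaining gains are $0$; in particular, timers disturb no link. This instance has
$6|\CV|$ links and is built in polynomial time. By \eqref{eq:rate}:
\begin{itemize}
\item an active color link has rate $a$ if no conflicting link is active, and
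rate at most $b$ otherwise;
\item an active timer $i'$ has rate $a$ if $i$ is inactive, and rate $b$
otherwise.
\end{itemize}
We show that a schedule of length at most $3$ exists if and only if $\CG$ is
3-colorable.

Let $\varphi:\CV\to\mathbb Z_3$ be a proper coloring. For each
$s\in\mathbb Z_3$, activate for one time unit all timers together with the links
$(v,\varphi(v)+s)$, $v\in\CV$. None of these three groups contains a conflict,
and each color link belongs to exactly one of them. Hence each color link
delivers $a$ and each timer delivers $2a+b$, as required.

Conversely, take a schedule of length at most $3$, and let $t_i$ be the total
time for which color link $i$ is active. The demand of its timer gives
\[
2a+b\ \le\ b\,t_i+a\,(3-t_i),\qquad\text{that is,}\qquad t_i\le1 .
\]
Link $i$ must therefore deliver $a$ in at most one time unit, at a rate of at
most $a$. So $t_i=1$, and $i$ has rate $a$ whenever it is active. Thus no used
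group contains a conflict. In particular, the three color links of a vertex are
active at disjoint times, for one time unit each, and so they fill the whole
schedule. Any one used group therefore contains exactly one link
$(v,\varphi(v))$ for every vertex $v$. Since this group contains no conflict,
$\varphi$ is a proper coloring.
\end{proof}

This completes the proof of \cite[Theorem~3]{AEHY}; the rest of the paper
records by-products. Continuity played no part in the argument, and strict
monotonicity can be relaxed as well.

\begin{corollary}
\label{corr:monotone}
Theorem~\ref{theo:hard} holds for every nondecreasing $F$ that is not constant.
\end{corollary}

\begin{proof}
Fix rationals $0<\beta<\alpha$ with $F(\beta)<F(\alpha)$. Change the direct gains
to $\alpha$ and the other nonzero gains to $\alpha/\beta-1$. The SINR is now
$\alpha$ with no interferer, $\beta$ with one, and less than $\beta$ with
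several. The proof above applies with $a=F(\alpha)$ and $b=F(\beta)$.
\end{proof}

The corollary includes the step functions of discrete rate adaptation. It also
includes the bandwidth-limited BPSK rate used in the simulations of \cite{AEHY},
which is not strictly increasing.

\begin{remark}
Strong interference alone cannot replace the timers for general $F$. If $F$ takes
its values in $[2,3]$, then two links with demand $d$ need time at most $d/2$
together and at least $2d/3$ separately, whatever the gains are.
\end{remark}

\begin{remark}
If $F(\gamma)\to0$ as $\gamma\to0$, which is the case reached by the construction
in \cite{AEHY}, then the timers can be omitted. Give conflicting links a fixed
gain $M$ with $3F(1/(1+M))<a$. The three links of a vertex then have total rate
at most $a$, with equality only if exactly one of them is active and that link
meets no conflict. To deliver $3a$ within time $3$, equality must hold for every
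vertex in every used group, and we obtain a proper coloring as before. For such
$F$, the problem is thus hard even with symmetric gains and uniform demands.
\end{remark}

\section{Complexity of Scheduling with Rational Demands}

The demands $a$ and $2a+b$ may be irrational, as the model permits. One may ask
whether hardness depends on representing them exactly. The next theorem shows
that there is room for rounding. Write $n=|\CV|$ and $\kappa=a/(a-b)\ge1$.

\begin{theorem}
\label{theo:gap}
If $\CG$ is not 3-colorable, then every schedule for the instance in the proof of
Theorem~\ref{theo:hard} has length greater than $3+1/(\kappa^2n)$.
\end{theorem}

\begin{proof}
Let the length be $3+\eta$; we already know that $\eta>0$. Call an active color
link \emph{clear} if no conflicting link is active. Suppose that color link $i$
is active for time $t_i$ and clear for time $p_i$. The demands of $i'$ and $i$
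give
\[
2a+b\le b\,t_i+a\,(3+\eta-t_i),\qquad a\le a\,p_i+b\,(t_i-p_i).
\]
The first inequality says that $t_i\le1+\kappa\eta$. Since $b/(a-b)=\kappa-1$,
the second then yields $p_i\ge1-\kappa(\kappa-1)\eta$. A group has at most one
clear link per vertex, and $n$ clear links would define a proper coloring. So
each group has at most $n-1$ clear links, and
\[
3n\bigl(1-\kappa(\kappa-1)\eta\bigr)\ \le\ \sum_i p_i\ \le\ (n-1)(3+\eta).
\]
Rearranging gives
$3\le\bigl(n-1+3n\kappa(\kappa-1)\bigr)\eta<3\kappa^2n\eta$.
\end{proof}

\begin{corollary}
Let $F$ be as in Theorem~\ref{theo:hard}, and suppose that $F(1)$ and $F(1/2)$
can be approximated within $2^{-m}$ in time polynomial in $m$. Then the problem
with rational input data is strongly $\NP$-hard.
\end{corollary}

\begin{proof}
Fix an integer $K\ge\kappa^2$. Replace each demand $d$ by a rational number
between $d$ and $(1+\frac1{3Kn})d$. As the two demand values are positive
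constants, such numbers can be found in polynomial time, with numerators and
denominators of size $O(n)$. If $\CG$ is 3-colorable, then stretching the
schedule of length $3$ meets the new demands in time $3+\frac1{Kn}$. Otherwise,
by Theorem~\ref{theo:gap}, not even the original demands can be met in that time.
\end{proof}

\section{Conclusion}

We have proved the hardness of minimum-length scheduling for all continuous and
strictly increasing rate functions by a direct reduction from 3-colorability. One
linear inequality bounds the activation time of each color link, after which a
coloring can be read off any used group. Any drop in rate suffices for this
argument, so the result extends to all nonconstant nondecreasing rate functions.

Like the construction in \cite{AEHY}, ours chooses the channel gains freely. A
natural next step is to examine whether timer links can also be realized when the
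gains are determined by distances in the plane.

\end{document}
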